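\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\tail}{tail}

\title{Monochromatic components in Gallai colourings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest monochromatic component guaranteed in an edge-colouring of the complete $n$-vertex $r$-uniform hypergraph with no rainbow simplex has $(1+o(1))(r+2n/r)$ vertices as $r\to\infty$, uniformly in $n$. This gives an asymptotic solution to a problem of Gy\'arf\'as and Lehel. For $r=3$, we improve both the upper and the lower bound of Chua, Gy\'arf\'as, and Hossain.
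\end{abstract}

\section{Introduction}

Finding large monochromatic connected subgraphs is one of the oldest themes of graph Ramsey theory. It starts with the remark of Erd\H{o}s and Rado that every $2$-edge-coloured complete graph has a monochromatic spanning tree. The same conclusion holds for any number of colours, provided that no triangle receives three distinct colours. This follows from the structure theorem of Gallai~\cite{Gallai}; see Gy\'arf\'as and Simonyi~\cite{GS}. Colourings with no rainbow triangle are now named after Gallai, and many Ramsey-type questions about $2$-colourings have been studied in this wider setting (see, for instance, \cite{FGP,FLM}).

This paper is about what remains of the spanning tree theorem in hypergraphs. A \emph{simplex} of the complete $r$-uniform hypergraph $K_n^{(r)}$ is a set of $r+1$ vertices. An edge-colouring of $K_n^{(r)}$, with any number of colours, is a \emph{Gallai colouring} if every simplex contains two edges of the same colour. A \emph{monochromatic component} is a connected component of the hypergraph formed by the edges of one colour, where two edges are adjacent if they intersect. Gy\'arf\'as and Lehel (see~\cite{CGH}) noticed that Gallai colourings of hypergraphs need not have a spanning monochromatic component, and raised the following problem.

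\begin{prob}[Gy\'arf\'as and Lehel]\label{prob:main}
Estimate $f_r(n)$, the largest integer such that every Gallai colouring of $K_n^{(r)}$ has a monochromatic component with at least $f_r(n)$ vertices.
\end{prob}

Thus $f_2(n)=n$. Chua, Gy\'arf\'as, and Hossain~\cite{CGH} proved that
\begin{equation}\label{eq:CGH}
\lceil (n+3)/2\rceil\le f_3(n)\le \lceil 4n/5\rceil ,
\end{equation}
and that the upper bound is attained for $n\le 7$. The limit $c_r=\lim_{n\to\infty}f_r(n)/n$ exists for every $r$ (see Observation~\ref{obs:basic}), but we are not aware of any earlier result showing even that $c_r\to0$.

Our main result answers Problem~\ref{prob:main} asymptotically for large $r$, over the whole range of $n$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge r\ge 2$,
\[
r+\frac{2(n-r)}{r+1}\;\le\; f_r(n)\;\le\;\bigl(1+Cr^{-1/5}\bigr)\Bigl(r+\frac{2n}{r}\Bigr).
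\]
In particular, $c_r=(2+o(1))/r$ as $r\to\infty$.
\end{thm}

The lower bound is a short double count, which for $r=3$ gives the lower bound in~\eqref{eq:CGH}. It is at least $\frac{r-1}{r+1}(r+2n/r)$, so the two sides differ by a factor of $1+O(r^{-1/5})$. The content of the theorem is therefore a construction showing that, in high uniformity, forbidding rainbow simplices forces essentially nothing beyond this count. A simpler construction determines $c_r$ to within a factor of two for every $r$.

\begin{thm}\label{thm:explicit}
For all $n\ge r\ge2$, we have $f_r(n)\le r-2+2\bigl\lceil n/(\lfloor r/2\rfloor+1)\bigr\rceil$. Consequently,
\[\frac{2}{r+1}\le c_r\le\frac{4}{r+1}.\]
\end{thm}

We do not determine $c_r$ exactly for any $r\ge3$. For triples, we show that neither of the constants in~\eqref{eq:CGH} is the right one.

\begin{thm}\label{thm:triples}
We have $0.5005<c_3\le 7/10$.
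\end{thm}

Monochromatic components of hypergraphs have mostly been studied for a fixed number of colours. Gy\'arf\'as~\cite{Gy} proved that every $r$-colouring of $K_n^{(r)}$ has a spanning one, and F\"uredi and Gy\'arf\'as~\cite{FG} and Lichev and Luo~\cite{LL} obtained bounds for more colours and for stronger notions of connectivity. Leader and Tan~\cite{LT} considered extensions of Gallai's theorem in which every colour class is assumed to be connected. These results do not apply to Problem~\ref{prob:main}, where neither restriction is imposed.

The construction for Theorem~\ref{thm:main} is based on partitions of the vertex set. If two vertices of a simplex lie in the same part, then the edges obtained by deleting one or the other can cheaply be given the same colour. Using Hall's theorem, we arrange this at almost optimal cost for all simplices that have about as many such coincidences as a random set.

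The difficulty is that \emph{every} simplex must be dealt with. We therefore let the first few vertices of each edge select one of many independent random partitions. The simplices that are atypical for their own partition are then repaired by merging colours. The selection rule is designed so that the mergers take place along very sparse random graphs, whose components are too small to matter.

\paragraph{Organisation.} Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:main} we describe the construction, state two key lemmas, and deduce Theorems~\ref{thm:main} and~\ref{thm:explicit} from them. The lemmas are proved in Sections~\ref{sec:blocks} and~\ref{sec:random}. Section~\ref{sec:triples} contains the proof of Theorem~\ref{thm:triples}, and Section~\ref{sec:conclusion} collects some remarks and open problems.

\section{Notation}\label{sec:notation}

Unless stated otherwise, $K_n^{(r)}$ has vertex set $[n]=\{1,\dots,n\}$ with its usual order. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$, and abbreviate $\{x,y,z\}$ to $xyz$. The \emph{span} of a colour is the union of the edges of that colour, and the \emph{width} of a colouring is the largest size of a span. \emph{Tight components} are defined like components, except that two edges are adjacent only if they share $r-1$ vertices.

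A \emph{labelling} is a map $h:[n]\to[m]$. The \emph{type} of a set $X\subseteq[n]$ under $h$ is the vector $(|X\cap h^{-1}(i)|)_{i\in[m]}$, and the number of \emph{collisions} in $X$ is
\[\tau_h(X)=|X|-|h(X)|.\]
Note that $\tau_h(X')\le\tau_h(X)$ whenever $X'\subseteq X$.

We use Chernoff's bounds in the following form (see~\cite[Chapter 2]{JLR}). If $Y$ is a sum of independent Bernoulli variables, $\nu=\mathbb{E}Y$, and $0<\eps<1$, then
\begin{equation}\label{eq:chernoff}
\mathbb{P}\bigl(Y\le(1-\eps)\nu\bigr)\le e^{-\eps^2\nu/2}
\qquad\text{and}\qquad
\mathbb{P}\bigl(Y\ge(1+\eps)\nu\bigr)\le e^{-\eps^2\nu/3}.
\end{equation}

\section{Overview and proof of the main results}\label{sec:main}

We start with three elementary facts. The first lets us forget about connectivity, the second is the lower bound in Theorem~\ref{thm:main}, and the third will reduce the upper bound to the case where $n$ is polynomial in $r$.

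\begin{obs}\label{obs:basic}
Let $n,N\ge r\ge2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{basic:width} $f_r(n)$ is the smallest width of a Gallai colouring of $K_n^{(r)}$.
\item\label{basic:lower} $f_r(n)\ge r+2(n-r)/(r+1)$.
\item\label{basic:blowup} $f_r(n)\le\lceil n/N\rceil f_r(N)$. In particular, $f_r$ is non-decreasing, and $c_r$ exists and equals $\inf_N f_r(N)/N$.
\end{enumerate}
\end{obs}

\begin{proof}
For~\ref{basic:width}, every monochromatic component lies inside a span, so $f_r(n)$ is at most the smallest width. Conversely, given a Gallai colouring, recolour each monochromatic tight component with a colour of its own. Any two edges of a simplex share $r-1$ vertices, so the result is a Gallai colouring. Its width is at most the order of the largest monochromatic component of the original colouring.

For~\ref{basic:lower}, take a Gallai colouring of width $w$, and count the pairs $(e,v)$ where $e$ is an edge and $v\notin e$ lies in the span of its colour. Every simplex is of the form $e+v$ for at least two such pairs. Hence $(w-r)\binom nr\ge2\binom n{r+1}$, as required.

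For~\ref{basic:blowup}, let $\chi$ be a Gallai colouring of $K_N^{(r)}$ of width $f_r(N)$, and let $h:[n]\to[N]$ use each label at most $\lceil n/N\rceil$ times. Give an edge $e$ the colour $\chi(h(e))$ if $\tau_h(e)=0$, and otherwise use the type of $e$ as a new colour. A simplex with no collisions inherits two edges of the same colour from $\chi$. Any other simplex has two edges of the same type, and hence of the same colour. Finally, at most $\max\{f_r(N),r\}=f_r(N)$ labels appear on each span.
\end{proof}

The proof of~\ref{basic:width} also shows that all our results remain true for tight components.

Our first key lemma takes care of all simplices with many collisions under a fixed labelling. It is proved in Section~\ref{sec:blocks}.

\begin{lem}\label{lem:blocks}
Let $\ell,t\ge1$ be integers, let $k=\lceil\ell/t\rceil$, and let $h:[n]\to[m]$ be a labelling. Then $\binom{[n]}{\ell}$ can be partitioned into families, called \emph{blocks}, with the following properties.
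\begin{enumerate}[label=\textnormal{(B\arabic*)}]
\item\label{B1} For each block $\mathcal B$ there are a set $I\subseteq[m]$ with $|I|\le k$ and a set $F\subseteq[n]$ with $|F|=\ell-|I|$, called the \emph{core} of $\mathcal B$, such that $F\subseteq T\subseteq F\cup h^{-1}(I)$ for all $T\in\mathcal B$.
\item\label{B2} Every $(\ell+1)$-set $X$ with $\tau_h(X)\ge t$ has two $\ell$-subsets in the same block.
\end{enumerate}
\end{lem}

If there are few labels, then every simplex has many collisions, and nothing more is needed.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $m=\lfloor r/2\rfloor+1$, and let $h:[n]\to[m]$ use each label at most $\lceil n/m\rceil$ times. Every simplex has at least $t=r+1-m\ge r/2$ collisions. Apply Lemma~\ref{lem:blocks} with $\ell=r$, so that $k\le2$, and colour each edge by its block. This is a Gallai colouring by~\ref{B2}, and its width is at most $r-2+2\lceil n/m\rceil$ by~\ref{B1}. The theorem follows from Observation~\ref{obs:basic}.
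\end{proof}

To gain the remaining factor of two, we take $m$ much larger than $r$. A typical simplex then has about $t=r^2/(2m)$ collisions. For this $t$, a block involves about $2m/r$ labels, which are carried by about $2n/r$ vertices, as we want. However, some simplices now have fewer than $t$ collisions. To handle them, we set aside a short initial segment of each edge. (Making random choices on initial segments of ordered sets is also a feature of Pikhurko's construction of Tur\'an systems~\cite{Pik}.)

Let $L=\lfloor\log_2n\rfloor+1$ and $s=2L+1$. For $u<v$ in $[n]$, let $\gamma(u,v)\in[L]$ be the position of the most significant binary digit in which $u$ and $v$ differ. This is the standard proper colouring of the shift graph of Erd\H{o}s and Hajnal~\cite{EH}: we have
\begin{equation}\label{eq:shift}
\gamma(u,v)\ne\gamma(v,w)\qquad\text{whenever }u<v<w,
\end{equation}
because $v$ has the digit $1$ in position $\gamma(u,v)$ and the digit $0$ in position $\gamma(v,w)$.

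\begin{defn}[Pivot, key, and tail]
Let $X=\{x_1<x_2<\dots\}\subseteq[n]$ have at least $s$ elements, and let $p=2\gamma(x_{s-1},x_s)-1$. The \emph{pivot} of $X$ is $x_p$. Its \emph{key} and \emph{tail} are
\[
\key(X)=\{x_1,\dots,x_s\}-x_p\qquad\text{and}\qquad\tail(X)=X\setminus\{x_1,\dots,x_s\}.
\]
\end{defn}

The key will select a labelling, Lemma~\ref{lem:blocks} will be applied to the tail, and the pivot will be used for repairs. The reason for varying the position of the pivot is property~\ref{P2} below.

\begin{obs}\label{obs:pair}
Suppose that $r\ge s$. Then every simplex $S$ contains distinct vertices $x,y$ with the following properties.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} The edges $S-x$ and $S-y$ have the same key $K$ and the same tail, and this tail is a subset of $\tail(S)$. Their pivots are $y$ and $x$, respectively.
\item\label{P2} We have $\key(S)=\key(K+x+y)$, and this set contains both $x$ and $y$.
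\end{enumerate}
\end{obs}

\begin{proof}
Write $S=\{x_1<\dots<x_{r+1}\}$, let $q=2\gamma(x_s,x_{s+1})-1$, and take $x=x_q$ and $y=x_{q+1}$. Since $q+1\le s-1$, the elements in positions $s-1$ and $s$ of both $S-x$ and $S-y$ are $x_s$ and $x_{s+1}$. So both edges have their pivot in position $q$, and these pivots are $y$ and $x$. Both have key $K=\{x_1,\dots,x_{s+1}\}\setminus\{x,y\}$ and tail $\tail(S)-x_{s+1}$. This proves~\ref{P1}.

The sets $S$ and $K+x+y$ have the same first $s$ elements, and thus the same key. The pivot of $S$ is in position $p=2\gamma(x_{s-1},x_s)-1$. Both $p$ and $q$ are odd, and $p\ne q$ by~\eqref{eq:shift}. Hence $p\notin\{q,q+1\}$, which proves~\ref{P2}.
\end{proof}

Now suppose that $r$ is large and $r^{9/5}\le n\le r^3$, and set
\begin{equation}\label{eq:parameters}
\eps=r^{-1/5},\qquad m=\Bigl\lceil\frac r\eps\Bigr\rceil,\qquad \ell=r-s,\qquad
t=\Bigl\lceil(1-3\eps)\frac{r^2}{2m}\Bigr\rceil,\qquad k=\Bigl\lceil\frac\ell t\Bigr\rceil .
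\end{equation}
Since $m\ge r/\eps$, these parameters satisfy
\begin{equation}\label{eq:estimates}
s=O(\log r),\qquad t\le\frac{\eps r}2+1,\qquad k\le\frac rt+1\le\bigl(1+O(\eps)\bigr)\frac{2m}r=O(r^{1/5}).
\end{equation}

\begin{defn}[Repair graph]
Suppose we are given a labelling $h_K:[n]\to[m]$ for every $K\in\binom{[n]}{s-1}$. Let $K\in\binom{[n]}{s-1}$, and let $F\subseteq[n]$ satisfy $\ell-k\le|F|\le\ell$. The \emph{repair graph} $G(K,F)$ has vertex set $[n]\setminus K$. Distinct vertices $x$ and $y$ are adjacent if the set $K'=\key(K+x+y)$ contains both $x$ and $y$, and $\tau_{h_{K'}}(F)<t$.
\end{defn}

Our second key lemma, proved in Section~\ref{sec:random}, provides the labellings.

\begin{lem}\label{lem:random}
Let $r$ be sufficiently large and $r^{9/5}\le n\le r^3$. With the parameters in~\eqref{eq:parameters}, the labellings $h_K$ can be chosen so that the following hold.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
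\item\label{R1} Every $h_K$ uses each label at most $(1+\eps)n/m$ times.
\item\label{R2} Every component of every repair graph has at most $\lceil\eps r\rceil$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Observation~\ref{obs:basic}\ref{basic:lower}. For the upper bound we may assume that $r$ is large, as $f_r(n)\le n$ and we are free to increase $C$.

Suppose first that $r^{9/5}\le n\le r^3$. Take the labellings given by Lemma~\ref{lem:random}. For each $K\in\binom{[n]}{s-1}$, apply Lemma~\ref{lem:blocks} to $\ell$, $t$, and $h_K$, and call the resulting blocks \emph{$K$-blocks}. The tail of an edge has $\ell$ elements, so we may colour each edge $e$ with the triple $(K,\mathcal B,D)$, where
\begin{itemize}
\item $K=\key(e)$;
\item $\mathcal B$ is the $K$-block containing $\tail(e)$; and
\item $D$ is the component of $G(K,F)$ containing the pivot of $e$, where $F$ is the core of $\mathcal B$.
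\end{itemize}
We check that every simplex $S$ contains two edges of the same colour. Let $K'=\key(S)$.

\paragraph{Case 1: $\tau_{h_{K'}}(\tail(S))\ge t$.} By~\ref{B2}, there are distinct $a,b\in\tail(S)$ such that $\tail(S)-a$ and $\tail(S)-b$ lie in the same $K'$-block. These sets are the tails of $S-a$ and $S-b$. Both edges have the same key and pivot as $S$, so they have the same colour.

\paragraph{Case 2: $\tau_{h_{K'}}(\tail(S))<t$.} Take $x$, $y$, and $K$ from Observation~\ref{obs:pair}. By~\ref{P1}, the edges $S-x$ and $S-y$ have key $K$, and their common tail lies in a $K$-block whose core $F$ is a subset of $\tail(S)$. Hence $\tau_{h_{K'}}(F)<t$. Together with~\ref{P2}, this shows that $xy$ is an edge of $G(K,F)$. So the pivots of $S-x$ and $S-y$ lie in the same component, and these two edges have the same colour.

\medskip
Thus we have a Gallai colouring. By~\ref{B1}, the span of the colour $(K,\mathcal B,D)$ is contained in $K\cup F\cup h_K^{-1}(I)\cup V(D)$ for some set $I$ of at most $k$ labels. Since $|K|+|F|\le r$, it follows from~\ref{R1}, \ref{R2}, and~\eqref{eq:estimates} that
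\begin{equation}\label{eq:middle}
f_r(n)\le r+k(1+\eps)\frac nm+\lceil\eps r\rceil\le\bigl(1+O(\eps)\bigr)\Bigl(r+\frac{2n}r\Bigr).
\end{equation}

The other values of $n$ follow from~\eqref{eq:middle} and Observation~\ref{obs:basic}\ref{basic:blowup}. If $n<r^{9/5}$, then
\[f_r(n)\le f_r(\lceil r^{9/5}\rceil)\le(1+O(\eps))r.\]
If $n>r^3$, let $q=\lceil n/r^3\rceil$ and $N=\lceil n/q\rceil$. Then $q\le 2n/r^3$, $r^3/2\le N\le r^3$, and $n\le qN\le n+q$. Therefore
\[
f_r(n)\le qf_r(N)\le\bigl(1+O(\eps)\bigr)\Bigl(qr+\frac{2(n+q)}r\Bigr)\le\bigl(1+O(\eps)\bigr)\frac{2n}r .\qedhere
\]
\end{proof}

\section{Constructing the blocks}\label{sec:blocks}

To prove Lemma~\ref{lem:blocks}, we make one type of $\ell$-set responsible for each relevant type of $(\ell+1)$-set, in such a way that no type is used more than $k$ times. The argument is of the kind familiar from proofs of the normalised matching property.

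\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
For $a\in\mathbb Z_{\ge0}^m$, write $\tau(a)=\sum_i\max\{a_i-1,0\}$, so that a set of type $a$ has $\tau(a)$ collisions. Let $A$ be the set of vectors $a\in\mathbb Z_{\ge0}^m$ with coordinate sum $\ell+1$ and $\tau(a)\ge t$, and let $B$ be the set of vectors in $\mathbb Z_{\ge0}^m$ with coordinate sum $\ell$. Write $\mathbf 1_i$ for the $i$th unit vector.

Define a weighted bipartite graph between $A$ and $B$ as follows. For each $a\in A$ and each $i$ with $a_i\ge2$, join $a$ to $a-\mathbf 1_i$ by an edge of weight $(a_i-1)/\tau(a)$. The weights at each $a\in A$ sum to $1$. An edge from $b\in B$ to $b+\mathbf 1_i$ has weight at most $b_i/t$, so the weights at $b$ sum to at most $\ell/t\le k$. Hence every $A'\subseteq A$ has at least $|A'|/k$ neighbours.

Apply Hall's theorem with $k$ copies of each element of $B$. This gives, for every $a\in A$, an index $i(a)$ with $a_{i(a)}\ge2$, such that for every $b\in B$ the set
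\[
I(b)=\{\,i(a): a\in A,\ a-\mathbf 1_{i(a)}=b\,\}
\]
has at most $k$ elements. Note that $b_i\ge1$ for all $i\in I(b)$.

Given an $\ell$-set $T$ of type $b$, let $F(T)$ be obtained from $T$ by deleting the largest element of $T\cap h^{-1}(i)$ for each $i\in I(b)$. Put $T$ and $T'$ in the same block if they have the same type and $F(T)=F(T')$. Then~\ref{B1} holds with $I=I(b)$ and $F=F(T)$.

For~\ref{B2}, let $X$ be an $(\ell+1)$-set with $\tau_h(X)\ge t$. Its type $a$ lies in $A$. Let $i=i(a)$, and let $x$ and $y$ be the two largest elements of $X\cap h^{-1}(i)$. Both $X-x$ and $X-y$ have type $b=a-\mathbf 1_i$, and $i\in I(b)$. The sets $F(X-x)$ and $F(X-y)$ agree outside $h^{-1}(i)$, and both meet $h^{-1}(i)$ in $(X\cap h^{-1}(i))\setminus\{x,y\}$. So $X-x$ and $X-y$ lie in the same block.
\end{proof}

\section{Choosing the labellings}\label{sec:random}

In this section we prove Lemma~\ref{lem:random}, keeping its assumptions and the parameters in~\eqref{eq:parameters}. We first show that a fixed core is very unlikely to have few collisions.

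\begin{lem}\label{lem:collisions}
Let $F\subseteq[n]$ satisfy $\ell-k\le|F|\le\ell$, and let $h:[n]\to[m]$ be uniformly random. Then $\mathbb P(\tau_h(F)<t)\le\exp(-r^{2/5}/5)$.
\end{lem}

\begin{proof}
Let $u=|F|$, and note that $u-t\ge(1-\eps)r$ by~\eqref{eq:estimates}. Reveal the labels on $F$ one at a time. Let $Z_j=1$ if the $j$th label repeats an earlier one, or if the first $j-1$ vertices already have at least $t$ collisions. Otherwise let $Z_j=0$. If $\tau_h(F)<t$, then $\sum_jZ_j=\tau_h(F)\le t-1$.

When the first $j-1$ vertices have fewer than $t$ collisions, they carry at least $j-t$ distinct labels. So, conditional on any outcome of the first $j-1$ steps, we have $Z_j=1$ with probability at least $\max\{j-t,0\}/m$. Consequently, $\sum_jZ_j$ stochastically dominates a sum $Y$ of independent Bernoulli variables with
\[
\nu=\mathbb EY=\frac1m\binom{u-t+1}2\ge(1-\eps)^2\frac{r^2}{2m}.
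\]
We have $t-1\le(1-\eps)\nu$ by the choice of $t$, and $\eps^2\nu/2\ge(1-o(1))r^{2/5}/4$. The lemma follows from~\eqref{eq:chernoff}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Choose the maps $h_K:[n]\to[m]$ uniformly and independently. By~\eqref{eq:chernoff} and the assumption $n\ge r^{9/5}$, a given $h_K$ uses a given label more than $(1+\eps)n/m$ times with probability at most $\exp(-r^{1/5}/4)$. There are at most $n^{s}m=\exp(O(\log^2r))$ choices of $K$ and the label. So~\ref{R1} holds with probability $1-o(1)$.

For~\ref{R2}, fix $K$ and $F$. A pair $xy$ can be an edge of $G(K,F)$ only if $K'=\key(K+x+y)$ contains $x$ and $y$, and then its presence depends only on $h_{K'}$. For such a pair we have $K'\setminus K=\{x,y\}$, so distinct pairs have distinct sets $K'$. Hence the edges of $G(K,F)$ appear independently. By Lemma~\ref{lem:collisions}, each has probability at most $\exp(-r^{2/5}/5)$.

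Let $w=\lceil\eps r\rceil\ge r^{4/5}$. If~\ref{R2} fails, then some repair graph has at least $w$ edges. There are at most $n^{s-1}n^{\ell}\le n^r$ choices of $(K,F)$, and at most $n^{2w}$ choices of $w$ distinct pairs. As $n\le r^3$, the probability that~\ref{R2} fails is at most
\[
n^r\bigl(n^2e^{-r^{2/5}/5}\bigr)^w\le\exp\bigl(3r\ln r-r^{6/5}/6\bigr)=o(1).
\]
So some choice of the labellings has both properties.
\end{proof}

\section{Colouring triples}\label{sec:triples}

We now prove Theorem~\ref{thm:triples}. Both bounds involve Gallai colourings of $K_5^{(3)}$ in which no colour spans all five vertices. These are the \emph{$5$-configurations} of Di~Braccio, Hearn, Lada, Neve, and Zhang~\cite{DHLNZ}. An example on $\mathbb Z_5$ gives colour $i$ to $\{i,i+1,i+2\}$ and $\{i,i+1,i+3\}$, and blowing it up yields the constant $4/5$ in~\eqref{eq:CGH}.

\subsection{The upper bound}

We split each colour of this blow-up into many smaller ones. Let $N=3^d$, and let the vertex set consist of five disjoint copies $V_i$ of $\mathbb Z_3^d$, indexed by $i\in\mathbb Z_5$. For vertices $x$ and $y$ in different parts, let $\rho(x,y)\in\{0,\dots,N-1\}$ be the integer whose ternary digits, from most to least significant, are the coordinates of $y-x$. For distinct $y,y'$ in a common part not containing $x$, say that $x$ \emph{prefers} $y$ to $y'$ if $\rho(x,y)>\rho(x,y')$. Thus $x$ prefers $y$ to exactly $\rho(x,y)$ vertices. Corresponding digits of $\rho(x,y)$ and $\rho(y,x)$ add up to $0$ or $3$, so
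\begin{equation}\label{eq:ranks}
\rho(x,y)+\rho(y,x)\le 3(N-1)/2 .
\end{equation}
For $d=1$, these are the preferences in the cyclic $3\times3$ game of Shapley~\cite{Shapley}.

\begin{lem}\label{lem:mutual}
Let $X$ and $Y$ be $2$-subsets of two different parts. Then there are $x\in X$ and $y\in Y$ such that $x$ prefers $y$ to the other vertex of $Y$, and $y$ prefers $x$ to the other vertex of $X$.
\end{lem}

\begin{proof}
Draw an arc from each of the four vertices to its preferred vertex in the other pair. If the lemma fails, then there is no directed $2$-cycle, so the arcs form a directed $4$-cycle. Let $j$ and $j'$ be the first coordinates in which the two vertices of $X$ and the two vertices of $Y$ differ, respectively.

The preference of $x\in X$ within $Y$ depends only on coordinate $j'$ of $x$. The two vertices of $X$ have different preferences, so $j\le j'$. By symmetry, $j=j'$. Any two $2$-subsets of $\mathbb Z_3$ intersect, so some $x\in X$ and $y\in Y$ agree in coordinate $j$. Then neither is the preferred vertex of the other. This is a contradiction, since the $4$-cycle uses all four pairs between $X$ and $Y$.
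\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:triples}]
Give colour $i$ to all triples inside $V_i$. Colour every other triple by one of its pairs, as follows.
\begin{itemize}
\item If the triple is $xyy'$, where $y$ and $y'$ share a part and $x$ prefers $y$ to $y'$, use the pair $xy$.
\item If the triple meets three parts, then their indices form $\{i,i+1,i+2\}$ or $\{i,i+1,i+3\}$ for a unique $i$. Use the pair of vertices in $V_i$ and $V_{i+1}$.
\end{itemize}

We find two triples of the same colour in each simplex, according to how it is split among the parts. The split $4$ is trivial. For $3+1$, the single vertex and its favourite among the other three form the colour of two triples. For $2+2$, the pair given by Lemma~\ref{lem:mutual} does so. For $1+1+1+1$, the parts are $V_i,\dots,V_{i+3}$ for some $i$, and the vertices in $V_i$ and $V_{i+1}$ do so.

For $2+1+1$, write the simplex as $xx'yz$, where $x$ and $x'$ share a part. If $xyz$ has colour $yz$, then so does $x'yz$. Otherwise we may assume that $xyz$ and $x'yz$ have colours $xy$ and $x'y$, and that $y$ prefers $x$ to $x'$. Then $xx'y$ also has colour $xy$.

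The span of a colour $xy$ consists of $x$ and $y$, a further $\rho(x,y)+\rho(y,x)$ vertices in their parts, and at most two other parts. By~\eqref{eq:ranks}, we obtain $f_3(5N)\le(7N+1)/2$. Letting $d\to\infty$ gives $c_3\le7/10$.
\end{proof}

In particular, $f_3(15)\le11$, so the upper bound in~\eqref{eq:CGH} is not attained at $n=15$.

\subsection{The lower bound}

Fix a Gallai colouring of $K_n^{(3)}$ of width $f_3(n)$. Enlarge the span of each colour to a set of exactly $f_3(n)$ vertices, and let $V(e)$ be the enlarged span of the colour of $e$. Say that a triple $e$ \emph{covers} a set $X$ if $e\subseteq X\subseteq V(e)$, and let $\kappa(X)$ be the number of triples covering $X$. Every $4$-set $Q$ has $\kappa(Q)\ge2$, as it contains two triples of the same colour. For the same reason,
\begin{enumerate}[label=($\ast$)]
\item\label{star} if $e$ covers a $4$-set $Q$ and no other triple in $Q$ has the colour of $e$, then $\kappa(Q)\ge3$.
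\end{enumerate}
Define the \emph{excess} of $X$ by $\eta(X)=\sum_{Q\in\binom X4}(\kappa(Q)-2)$. Call a $5$-set $S$ \emph{uncovered} if $\kappa(S)=0$. Let $\sigma(S)=0$ if $S$ is uncovered, and $\sigma(S)=\kappa(S)+\eta(S)-3$ otherwise.

The idea is that width close to $n/2$ forces both many uncovered $5$-sets and many covered $6$-sets, and that these two requirements conflict. Part~\ref{five:uncovered} below is the counting argument for $5$-configurations from~\cite[Lemma 3.3(ii)]{DHLNZ}.

\begin{lem}\label{lem:five}
Let $S$ be a $5$-set.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{five:uncovered} If $S$ is uncovered, then $\eta(S)=0$ and every triple in $S$ covers exactly one $4$-subset of $S$.
\item\label{five:covered} If $e$ covers $S$, then $\sigma(S)$ is at least the number of triples that cover $S$ and differ from $e$ in colour.
\end{enumerate}
In particular, $\sigma(S)\ge\max\{0,\kappa(S)-3\}$.
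\end{lem}

\begin{proof}
If $S$ is uncovered, then each of its ten triples covers at most one of its five $4$-subsets, while each $4$-subset is covered at least twice. So equality holds throughout, which proves~\ref{five:uncovered}.

For~\ref{five:covered}, let $a\ge1$ be the number of triples in $S$ with the colour of $e$. All of them cover $S$, so it suffices to show that $a+\eta(S)\ge3$. Each triple lies in two $4$-subsets of $S$, and two triples lie together in at most one. Hence, if $a\le2$, at least two $4$-subsets contain exactly one triple of this colour, and $\eta(S)\ge2$ by~\ref{star}.
\end{proof}

\begin{lem}\label{lem:six}
Let $W$ be a $6$-set with exactly $u(W)$ uncovered $5$-subsets, and let $\Sigma(W)=\sum_{S\in\binom W5}\sigma(S)$. Then
\[
4\binom{u(W)}2+\kappa(W)\le4+\Sigma(W)+2\eta(W).
\]
\end{lem}

\begin{proof}
Suppose that $W-x$, $W-y$, and $W-z$ are distinct and uncovered, and let $e=W\setminus\{x,y,z\}$. By Lemma~\ref{lem:five}\ref{five:uncovered}, the set $V(e)$ contains exactly one vertex from each of $xy$, $xz$, and $yz$. This is impossible, so $u(W)\le2$. Let $\mathcal H$ be the set of triples covering $W$.

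\paragraph{Case 1: $u(W)=2$.} Write the uncovered sets as $Q+a$ and $Q+b$. By Lemma~\ref{lem:five}\ref{five:uncovered}, exactly two triples $e_1,e_2\subseteq Q$ fail to cover $Q$, and $a,b\in V(e_i)$ for $i=1,2$. Thus $e_i$ covers $S_i=e_i+a+b$. Every member of $\mathcal H$ contains both $a$ and $b$, as it would otherwise cover $Q+a$ or $Q+b$. Since $e_1\cup e_2=Q$, it covers $S_1$ or $S_2$. It also differs in colour from $e_1$ and $e_2$, because $Q\not\subseteq V(e_i)$. Lemma~\ref{lem:five}\ref{five:covered} now gives $\kappa(W)\le\sigma(S_1)+\sigma(S_2)\le\Sigma(W)$, as required.

\paragraph{Case 2: $u(W)\le1$.} Each member of $\mathcal H$ covers three $5$-subsets of $W$, so $\Sigma(W)\ge3\kappa(W)-18$. This suffices when $\kappa(W)\ge7$. We may therefore assume that $\kappa(W)\in\{5,6\}$ and $\eta(W)=0$, since the remaining cases are trivial.

By~\ref{star}, every $4$-subset of $W$ now contains either $0$ or $2$ members of $\mathcal H$. Each triple lies in three $4$-subsets, so $\kappa(W)$ is even and hence equals $6$. Moreover, for each $5$-set $S\subseteq W$, the pairs $S\setminus e$ with $e\in\mathcal H$ and $e\subseteq S$ form a graph with all degrees $0$ or $2$. So $S$ contains either none or at least three members of $\mathcal H$. These six numbers add up to $18$. If one of them is $0$, then the other five $5$-sets give $\Sigma(W)\ge18-15=3$, and we are done.

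Otherwise all six numbers equal $3$, so every vertex lies in exactly three members of $\mathcal H$. Fix $v\in W$. The graph associated with $W-v$ is a triangle, so the members of $\mathcal H$ avoiding $v$ have the form $abx$, $aby$, and $abz$. No other member contains $a$ or $b$. Thus $abxv$ contains exactly one member of $\mathcal H$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:triples}]
Write $c=c_3$, and let $\pi$ be the proportion of $5$-sets that are uncovered. All the following estimates hold up to an additive $o(1)$ as $n\to\infty$. For $j\in\{4,5,6\}$, the average of $\kappa$ over all $j$-sets is $\binom j3c^{j-3}$, and so the average of $\eta$ is $\binom j4(4c-2)$. Uncovered $5$-sets have $\kappa=\eta=0$, so the average of $\sigma$ is
\[
10c^2+5(4c-2)-3(1-\pi)=10c^2+20c-13+3\pi .
\]

For a $4$-set $Q$, let $\pi_Q$ be the proportion of vertices $a\notin Q$ for which $Q+a$ is uncovered. The average of $\pi_Q$ is $\pi$. Any two $5$-subsets of a $6$-set meet in a $4$-set, so the average of $\binom{u(W)}2$ is $15$ times the average of $\pi_Q^2$. By convexity, this is at least $15\pi^2$. Averaging Lemma~\ref{lem:six} over all $6$-sets therefore gives
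\[
60\pi^2+20c^3\le4+6(10c^2+20c-13+3\pi)+30(4c-2)+o(1).
\]
Since $60\pi^2-18\pi\ge-1.35$, letting $n\to\infty$ yields
\[
20c^3-60c^2-240c+132.65\le0 .
\]
The left-hand side is decreasing on $[0,1]$ and exceeds $0.007$ at $c=0.5005$. Hence $c_3>0.5005$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the counting bound for $f_r(n)$ is asymptotically sharp as $r\to\infty$, although it is not sharp for $r=2$ or $r=3$. We end with two directions for further work.

\paragraph{Fixed uniformity.} We have no reason to believe that either bound in Theorem~\ref{thm:triples} is optimal. In particular, the construction assigns most triples to pairs from consecutive parts, which leaves the other colours well below the maximum size.

\begin{prob}
Determine $c_3$. Is it true that $c_r>2/(r+1)$ for every $r\ge2$?
\end{prob}

\paragraph{The number of colours.} The colourings behind Theorem~\ref{thm:main} are blow-ups with at most $r^3$ parts, so they use at most $r^{3r}$ colours, however large $n$ is. On the other hand, a colouring of width $w$ has at least $\binom nr/\binom wr\ge(n/w)^r$ colours. Thus, for $n$ large, $r^{\Theta(r)}$ colours are necessary and sufficient to reach width $(2+o(1))n/r$. It would be interesting to know how the smallest width of a Gallai colouring depends on the number of colours below this range.

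\end{document}
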